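\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\nm}[1]{\|#1\|}

\title{Are the log factors needed? A short proof of optimal wavelet
approximation from Fourier samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adcock, Brugiapaglia and King-Roskamp proved that piecewise $\alpha$-H\"older
functions can be recovered from $m$ Fourier samples, by a weighted square-root
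LASSO in a Daubechies wavelet basis, with $L^2$ error
$O((\log m)^{13/4+\delta}m^{-\alpha})$. Their proof is built on the theory of
restricted isometries in levels. We give a short, direct proof that uses only
Hoeffding's inequality and textbook properties of the wavelets. The
simplification comes from sampling one low and one random high frequency in each
residue class, and from regarding the small wavelet coefficients as noise. The
same argument removes the log factor: the error is $O(m^{-\alpha})$, which is
best possible.
\end{abstract}

\section{Introduction}

Compressed sensing recovers an object from few linear measurements by exploiting
its sparsity. In imaging, the measurements are often Fourier samples and the
sparsity is that of wavelet coefficients. A one-dimensional model for an image is
a function $f$ on $[0,1]$ that is $\alpha$-H\"older between finitely many jumps.
Its $m$ largest wavelet terms approximate it in $L^2$ to within $O(m^{-\alpha})$.
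Adcock, Brugiapaglia \& King-Roskamp \cite{ABK} showed that $m$ Fourier samples,
chosen without knowledge of $f$, do nearly as well. For $\alpha>1/2$,
$0<\delta<1$ and sufficiently smooth wavelets, weighted $\ell^1$ minimization
produces an approximation $\tilde f_m$ with
\begin{equation}\label{old}
\nm{f-\tilde f_m}_{L^2}\le C(\log m)^{13/4+\delta}\,m^{-\alpha}.
\end{equation}

\subsection{Two questions}

The proof of \eqref{old} assigns a sparsity and a weight to each wavelet scale
and a number of samples to each frequency band. It then controls the interference
between every scale and every band, by means of a general recovery theory
developed elsewhere. This suggests two questions.
\begin{enumerate}
\item[(Q1)] Can \eqref{old} be proved briefly and from first principles?
\item[(Q2)] Is a log factor unavoidable for Fourier sampling?
\end{enumerate}

\subsection{Contributions}

The answer to (Q1) is yes, and the answer to (Q2) is no. Under the hypotheses of
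\cite{ABK}, and with a decoder of the same type and no larger size, we prove
\begin{equation}\label{new}
\nm{f-\tilde f_m}_{L^2}\le Cm^{-\alpha}.
\end{equation}
The result and its proof have the following features.
\begin{enumerate}
\item No theorem of compressed sensing is assumed. The only random matrix
estimate required is proved in full, in less than a page.
\item The bound is uniform: with high probability, one draw of the frequencies
serves all $f$ with at most $\sqrt m$ pieces.
\item Every Daubechies wavelet with at least $\lceil\alpha\rceil$ vanishing
moments is allowed, including the Haar wavelet when $\alpha\le1$.
\item The sampling law and the weights are explicit in $m$ and $\alpha$, and the
weights take just two values.
\end{enumerate}

\subsection{Aliasing is key}\label{ss:idea}

Let $b\asymp m$ be a power of two. We sample the $b$ lowest frequencies, together
with one random high frequency in each residue class modulo $b$. This pattern is
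suited to the following property of wavelets.

\medskip\noindent
(A) If $R$ is a power of two, the Fourier coefficients of a combination of the
first $R$ wavelets form an $R$-periodic sequence multiplied by a fixed decaying
envelope.

\medskip\noindent
With $R=b$, property (A) says that the high samples of a coarse-scale function
are known multiples of its low samples, class by class. So the coarse scales can
be cancelled exactly, and the rows of the remaining matrix are still independent.

For every $R\ge b$, the high frequencies are distinct modulo $R$. Hence (A) also
bounds the sampling operator on each fine scale, whatever the outcome of the
draw. It follows that all the small coefficients of $f$ together change the data
by only $O(m^{-\alpha})$.

What is left is to recover the $O(\sqrt m\log m)$ fine-scale coefficients caused
by the jumps. This number is so far below $m$ that a crude, one-sided estimate
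suffices.

\subsection{Relation to previous work}

The closest work is \cite{ABK}, which supplies the problem, the theorem and the
type of decoder. Its proof uses the multilevel framework of \cite{AHPR} and the
uniform recovery theorems of \cite{AAH}; see \cite{AH} for a book-length account
of that theory. We are not aware of an earlier proof that avoids this framework,
or of an earlier proof of \eqref{new} in this setting. Algebraic methods
\cite{Bat} reach full-order accuracy from low frequencies alone, but assume lower
bounds on the sizes and the separation of the jumps.

Several of our ingredients are borrowed. Power-law sampling with rescaled rows
was analysed by Krahmer \& Ward \cite{KW}, and Chauffert, Ciuciu \& Weiss
\cite{CCW} used fully sampled low frequencies to remove the coarse scales.
Property (A) is classical. It underlies the stable sampling results of Adcock,
Hansen \& Poon \cite{AHP}, and gives the balancing property in \cite{ABK}. Our
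projection $\Pi$ is the consistent reconstruction of Unser \& Aldroubi \cite{UA}.
Bounding the samples of an expansion tail through operator norms on dyadic blocks
is an idea used by Krieg \& Ullrich \cite{KU}. The last step of the proof is the
usual comparison argument for the square-root LASSO \cite{BCW,ABB}.

We claim no novelty for the type of estimate in Lemma \ref{l:random}. Its proof
combines Maurey's empirical method \cite{Pis}, applied to Fourier matrices by
Rudelson \& Vershynin \cite{RV}, with the decomposition by amplitude of Bourgain
\cite{Bou} and Haviv \& Regev \cite{HR}. The comparison of counts at nearby
thresholds is as in the margin bounds of \cite{SFBL}. Sharper two-sided
estimates, with longer proofs, are in \cite{BDJR,BIK}. What is new here is the use
of residue-class sampling to reduce the whole theorem to so weak an estimate.

\subsection{Outline}

Background is collected in \S\ref{s:prelim}. The results are stated in
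\S\ref{s:main}, discussed in \S\ref{s:disc} and proved in \S\ref{s:proof}. Some
open problems follow in \S\ref{s:concl}. Appendix \ref{a:lemmas} proves the two
lemmas used in \S\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Fix $\alpha>1/2$ and an integer $p\ge\lceil\alpha\rceil$. Constants implied by
$\lesssim$, $\gtrsim$ and $\asymp$ depend on $p$ and $\alpha$ only. The Fourier
transform is $\hat g(\xi)=\int g(t)\E^{-2\pi\I\xi t}\,dt$, where functions on
$[0,1]$ are extended by zero. For positive weights $w_i$, put
$\nm{z}_{\ell^1_w}=\sum_iw_i|z_i|$.

Write $\alpha=d+\beta$ with $d$ an integer and $0<\beta\le1$. The $C^\alpha$ norm
on an interval is the sum of the supremum norms of the derivatives of orders
$0,\dots,d$ and the $\beta$-H\"older seminorm of the $d$th derivative. A function
$f$ on $[0,1]$ belongs to $PC^\alpha$ if its discontinuities cut $[0,1]$ into
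finitely many intervals, on each of which it is $C^\alpha$. The number of these
intervals is $\cN(f)$, and the largest of the $C^\alpha$ norms is
$\nm{f}_{PC^\alpha}$.

\subsection{Wavelets}

We use the following standard facts \cite[Chs.\ 6, 7 and \S9.3]{Dau}. Let
$\varphi$ and $\psi$ be the Daubechies scaling function and wavelet with $p$
vanishing moments. The wavelet is supported in $[1-p,p]$ and is orthogonal to
polynomials of degree less than $p$. Moreover,
\begin{equation}\label{envelope}
|\hat\varphi(\xi)|+|\hat\psi(\xi)|\lesssim(1+|\xi|)^{-1}\quad(\xi\in\bbR),
\qquad
|\hat\varphi(\xi)|\gtrsim1\quad(|\xi|\le1/2).
\end{equation}
Both bounds can be read off from $|\hat\psi(\xi)|\le|\hat\varphi(\xi/2)|$ and the
product formula
\[
|\hat\varphi(\xi)|^2=\Big(\frac{\sin\pi\xi}{\pi\xi}\Big)^{2p}
\prod_{j\ge1}P\big(\sin^2(2^{-j}\pi\xi)\big),
\qquad P(t)=\sum_{k=0}^{p-1}\binom{p-1+k}{k}t^k .
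\]
Indeed, $P(0)=1$ and $1\le P\le4^{p-1}$ on $[0,1]$, so the infinite product lies
between $1$ and a constant times $(1+|\xi|)^{2p-2}$.

For $0\le k<2^j$ and $t\in[0,1]$, let
$\psi_{j,k}(t)=\sum_{n\in\bbZ}2^{j/2}\psi(2^j(t+n)-k)$, and define
$\varphi_{j,k}$ in the same way. Fix a coarsest scale $j_0\ge0$ depending only on
$p$. The periodized wavelet basis $\{\phi_i\}_{i\ge1}$ lists the
$\varphi_{j_0,k}$ first, followed by $\phi_{2^j+k+1}=\psi_{j,k}$ for $j\ge j_0$.
It is an orthonormal basis of $L^2=L^2([0,1])$. Unfolding the periodization gives
\begin{equation}\label{atom}
\nm{\psi_{j,k}}_{L^1}\lesssim2^{-j/2},\qquad
\widehat{\psi_{j,k}}(n)=2^{-j/2}\E^{-2\pi\I nk/2^j}\hat\psi(n/2^j)
\quad(n\in\bbZ),
\end{equation}
and likewise for $\varphi_{j,k}$.

For $R=2^j\ge2^{j_0}$, the complex span $V_R$ of $\phi_1,\dots,\phi_R$ also has
the orthonormal basis $\{\varphi_{j,k}\}_{0\le k<R}$. Given
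$g=\sum_kc_k\varphi_{j,k}\in V_R$, let
$G(n)=R^{-1/2}\sum_kc_k\E^{-2\pi\I nk/R}$ be the unitary discrete Fourier
transform of its coefficients. Then
\begin{equation}\label{alias}
\hat g(n)=\hat\varphi(n/R)\,G(n)\quad(n\in\bbZ),\qquad
\sum_{n\bmod R}|G(n)|^2=\nm{g}_{L^2}^2 .
\end{equation}
The map $g\mapsto G$ is a linear bijection from $V_R$ to the $R$-periodic
sequences. This is property (A).

\subsection{Hoeffding's inequality}

Let $\bar Y$ be the average of $k$ independent complex random variables of
modulus at most $1$. Hoeffding's inequality \cite{Hoe}, applied to the real and
imaginary parts, gives
\begin{equation}\label{hoeffding}
\bbP\big(|\bar Y-\bbE\bar Y|>t\big)\le4\exp(-kt^2/4),\qquad t>0.
\end{equation}

\section{Main results}\label{s:main}

\subsection{Encoding and decoding}

We keep the terminology of \cite{ABK}. A \emph{Fourier encoder} $\cE_m$ evaluates
$\hat f$ at $m$ frequencies that do not depend on $f$. A \emph{decoder} $\cD_m$
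turns these values into a function $\tilde f_m=\cD_m(\cE_m(f))$. Write
$\Phi z=\sum_{i\le M}z_i\phi_i$ for $z\in\bbC^M$. A \emph{weighted square-root
LASSO decoder} returns $\tilde f_m=\Phi\tilde z$, where $\tilde z$ is any
solution of
\begin{equation}\label{lasso}
\min_{z\in\bbC^M}\ \nm{z}_{\ell^1_w}+\nm{Az-y}_{\ell^2}.
\end{equation}
Here $y$ holds rescaled samples of $f$, and $Az$ holds the same rescaled samples
of $\Phi z$. The usual tuning parameter has been absorbed into $w$. The
\emph{size} of the problem is that of the matrix $A$.

\subsection{Statements}

\begin{theorem}\label{t:main}
Let $\alpha>1/2$ and $p\ge\lceil\alpha\rceil$. There are constants $m_0$ and $C$,
depending only on $p$ and $\alpha$, with the following property. For every
$m\ge m_0$, the random Fourier encoder-decoder pair of \S\ref{ss:recipe}
satisfies, with probability at least $1-\exp(-m^{1/12})$,
\[
\nm{f-\tilde f_m}_{L^2}\le C\nm{f}_{PC^\alpha}\,m^{-\alpha}
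\qquad\text{for all $f\in PC^\alpha$ with $\cN(f)\le\sqrt m$.}
\]
Its decoder solves a problem \eqref{lasso} of size at most
$m\times\lfloor m^{2\alpha+1}\rfloor$ in the periodized Daubechies basis with $p$
vanishing moments.
\end{theorem}

The main theorem of \cite{ABK}, namely the Fourier theorem in \S3.2 of that
paper, is an immediate consequence. In its statement, $q\ge0$ is the smoothness
parameter of the wavelet, the largest exponent for which $\hat\varphi$ and
$\hat\psi$ are $O((1+|\xi|)^{-1-q})$.

\begin{theorem}[Adcock, Brugiapaglia \& King-Roskamp]\label{t:ABK}
Let $\alpha>1/2$, $p\ge\lceil\alpha\rceil$ and $0<\delta<1$. There are constants
$c=c_{p,\alpha,\delta}$ and $C=C_{p,\alpha}$ with the following property. Suppose
that $\cN_*\ge1$, $0<\varepsilon<1$, $m\ge c\,\cN_*^2$ and
$(\log m)^5\ge\log(1/\varepsilon)$. Then some random Fourier encoder-decoder pair
satisfies, with probability at least $1-\varepsilon$,
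\[
\nm{f-\tilde f_m}_{L^2}\le C\nm{f}_{PC^\alpha}\frac{(\log m)^{\kappa}}{m^\alpha},
\qquad
\kappa=\frac14+\frac{(6+\delta)(q+\alpha+1/2)}{2(q+1)},
\]
for all $f\in PC^\alpha$ with $\cN(f)\le\cN_*$. If
$q\ge6(\alpha-1/2)/\delta+\alpha-3/2$, then $\kappa$ may be replaced by
$13/4+\delta$. The decoder solves a problem \eqref{lasso} in the periodized
Daubechies basis with $p$ vanishing moments, of size at most
$m\times\lfloor m^\sigma\rfloor$, where
$\sigma=\max\{\alpha/(\alpha-1/2),\,2\alpha+1\}$.
\end{theorem}

\section{Discussion}\label{s:disc}

\subsection{Comparison with the original proof}

The proof in \cite{ABK} imports three results from \cite{AAH}: a restricted
isometry theorem in levels, its conversion into a weighted null space property in
levels, and the resulting error inequalities. From these it derives a general
theorem on the square-root LASSO. It then estimates an array of local coherences
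and verifies the hypotheses of that theorem by tuning two saturation indices and
the sparsity, weight and sample count of every level.

Here the recovery theory is replaced by the single inequality \eqref{lower},
which we prove from scratch, and a few lines in \S\ref{ss:step3}. The
interference estimates are replaced by the projection $\Pi$, and no parameters are
tuned level by level. Our sampling law and weights differ from those constructed
in \cite{ABK}. This is permitted by Theorem \ref{t:ABK}, which asserts the
existence of a pair. We make no claim that \eqref{new} holds for their particular
pair.

\subsection{Why the log factor disappears}

In \cite{ABK} the small coefficients enter through an $\ell^1$ tail divided by
the square root of the sparsity. The sparsity must then be as large as the
sampling allows, so the logarithms in the sampling condition reappear in the
error. We measure the small coefficients by their effect on the data instead. The
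fine-scale sparsity is then $O(\sqrt m\log m)$, whereas \eqref{lower} tolerates a
small multiple of $m^{2/3}$. This gap absorbs all logarithms.

\subsection{Optimality of the rate}

A classical argument shows that no linear encoder $\cE_m:L^2\to\bbC^m$ can
improve on $m^{-\alpha}$, whatever the decoder. Fix a nonzero real
$\chi\in C_c^\infty(0,1)$ and let $n=4m$. For $c\in[-1,1]^n$, the function
$f_c(t)=n^{-\alpha}\sum_{k=0}^{n-1}c_k\chi(nt-k)$ has $C^\alpha$ norm
$\lesssim1$. The condition $\cE_m(f_c)=0$ consists of $2m$ real linear equations.
A vertex of the polytope they cut from the cube therefore has at least $2m$
coordinates equal to $\pm1$, and there $\nm{f_c}_{L^2}\gtrsim m^{-\alpha}$. Since
$f_c$ and $-f_c$ give the same data, any decoder errs by at least
$\nm{f_c}_{L^2}$ on one of them.

\section{Proof of Theorems \ref{t:main} and \ref{t:ABK}}\label{s:proof}

\subsection{Recipe}\label{ss:recipe}

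\noindent\textbf{Inputs:} $m$, $\alpha$ and $p$.

\medskip\noindent\textbf{Parameters:} Let $b$ and $M$ be the largest powers of
two with $b\le m/2$ and $M\le m^{2\alpha+1}$. We take $m_0$ large enough that
$b\ge2^{j_0+1}$. Put
\[
I=\{-b/2+1,\dots,b/2\},\qquad T=M/b,\qquad
\gamma=1+\min\{\alpha-1/2,\ 1/(8\alpha)\}.
\]
Since $T\le4m^{2\alpha}$, the exponent $\gamma$ satisfies
\begin{equation}\label{gamma}
1<\gamma<\min\{2,2\alpha\},\qquad T^{\gamma-1}\lesssim m^{1/4}.
\end{equation}
For integers $l$ with $1\le|l|\le T$, let $\rho(l)=\min\{|l|^\gamma,T\}$, and set
\[
Z=\sum_{1\le|l|\le T}\frac1{\rho(l)}\le2+2\sum_{l\ge1}l^{-\gamma}\lesssim1.
\]

\noindent\textbf{Encoder:} For $a\in I$, draw $l_a$ independently with
$\bbP(l_a=l)=1/(Z\rho(l))$, $1\le|l|\le T$. Sample $\hat f$ at the $2b$ distinct
integers
\[
a\quad\text{and}\quad n_a=a+b\,l_a,\qquad a\in I.
\]
The other $m-2b$ frequencies are arbitrary and are not used.

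\medskip\noindent\textbf{Decoder:} Define the low and high sampling operators on
$L^2$ by
\[
Lg=\big(\hat g(a)\big)_{a\in I},\qquad
Hg=\big(\sqrt{\rho(l_a)}\,\hat g(n_a)\big)_{a\in I}.
\]
Solve \eqref{lasso} with
\[
Az=(L\Phi z,\,H\Phi z),\qquad y=(Lf,\,Hf),\qquad
w_i=\begin{cases}m^{-1},&i\le b,\\ m^{-1/3},&b<i\le M.\end{cases}
\]
The matrix $A$ has size $2b\times M$, within the stated limit.

\subsection{Technical lemmas}

Both lemmas are proved in Appendix \ref{a:lemmas}. The first lists direct
consequences of \eqref{envelope}--\eqref{alias}.

\begin{lemma}\label{l:alias}
Statements (a)--(d) below hold for every draw of the frequencies.
\begin{enumerate}
\item[(a)] $\nm{Hg}_{\ell^2}\le\sqrt M\,\nm{g}_{L^1}$ for all $g\in L^2$.
\item[(b)] $\nm{Hg}_{\ell^2}\lesssim(R/b)^{\gamma/2}\nm{g}_{L^2}$ for all powers
of two $R\ge b$ and all $g\in V_R$.
\item[(c)] $\nm{H\phi_i}_{\ell^\infty}\lesssim m^{-3/8}$ for $b<i\le M$.
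\item[(d)] There is a linear projection $\Pi$ of $L^2$ onto $V_b$, not depending
on the draw, such that for all $g\in L^2$ and $a\in I$,
\[
L\Pi g=Lg,\qquad\nm{\Pi g}_{L^2}\lesssim\nm{Lg}_{\ell^2},\qquad
|(H\Pi g)_a|\lesssim|\hat g(a)|.
\]
\end{enumerate}
In addition, averaging over the draw:
\begin{enumerate}
\item[(e)] $\nm{g}_{L^2}^2\lesssim\bbE\nm{Hg}_{\ell^2}^2$ for all $g\in V_M$ with
$Lg=0$.
\end{enumerate}
\end{lemma}

The second says that a random matrix with small entries cannot shrink a vector
much more than it does on average, unless that vector has a large $\ell^1$ norm.

\begin{lemma}\label{l:random}
Let $2\le b\le N$ and $B,\tau>0$. Let $X$ be a random complex matrix with $b$
independent rows and at most $N$ columns. Suppose that all rows take their values
in one fixed set of at most $N$ vectors, whose entries have modulus at most $B$.
Then, with probability at least $1-\E^{-\tau}$,
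\[
\bbE\nm{Xz}_{\ell^2}^2\le96\,\nm{Xz}_{\ell^2}^2
+CB^2\big((\log N)^3+\tau\big)\nm{z}_{\ell^1}^2\qquad\text{for all }z.
\]
Here $C$ is an absolute constant, and the left-hand side is the deterministic
quadratic form $z^*\bbE(X^*X)z$.
\end{lemma}

\subsection{Step 1. A lower bound for the measurements}

We show that, with probability at least $1-\exp(-m^{1/12})$,
\begin{equation}\label{lower}
\nm{z}_{\ell^2}\le C_0\big(\nm{Az}_{\ell^2}+\nm{z}_{\ell^1_w}\big)
\qquad\text{for all }z\in\bbC^M,
\end{equation}
where $C_0$ depends only on $p$ and $\alpha$.

Let $X$ be the matrix with columns $H(\phi_i-\Pi\phi_i)$, $b<i\le M$. Row $a$ of
$X$ is determined by the pair $(a,l_a)$. The rows are thus independent, and at
most $2bT=2M$ different rows can occur. By Lemma \ref{l:alias}(c),(d) and
\eqref{atom},
\[
|X_{a,i}|\lesssim m^{-3/8}+\nm{\phi_i}_{L^1}\lesssim m^{-3/8}+b^{-1/2}
\lesssim m^{-3/8}.
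\]
Apply Lemma \ref{l:random} with $N=2M$, $B\asymp m^{-3/8}$ and $\tau=m^{1/12}$,
and work on the event it provides. Note that
$B^2((\log N)^3+\tau)\lesssim m^{-3/4+1/12}=m^{-2/3}$.

Given $z\in\bbC^M$, write $g=\Phi z$ and $z'=(z_i)_{i>b}$. Since $\Pi$ fixes
$\phi_1,\dots,\phi_b$, we have $H(g-\Pi g)=Xz'$ for every draw. Also
$g-\Pi g\in V_M$ and $L(g-\Pi g)=0$. Lemmas \ref{l:alias}(e) and \ref{l:random}
therefore give
\[
\nm{g-\Pi g}_{L^2}\lesssim\nm{Xz'}_{\ell^2}+m^{-1/3}\nm{z'}_{\ell^1}
\le\nm{Hg}_{\ell^2}+\nm{H\Pi g}_{\ell^2}+\nm{z}_{\ell^1_w}.
\]
By Lemma \ref{l:alias}(d), both $\nm{H\Pi g}_{\ell^2}$ and $\nm{\Pi g}_{L^2}$ are
$\lesssim\nm{Lg}_{\ell^2}$. As $\nm{z}_{\ell^2}=\nm{g}_{L^2}$ and $Az=(Lg,Hg)$,
the triangle inequality yields \eqref{lower}.

\subsection{Step 2. A sparse approximation that fits the data}

This step holds for every draw. Let $\cN(f)\le\sqrt m$ and, by homogeneity,
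$\nm{f}_{PC^\alpha}\le1$. We construct $x\in\bbC^M$, with support $\Delta$, such
that
\begin{equation}\label{compare}
\nm{f-\Phi x}_{L^2}+\nm{y-Ax}_{\ell^2}\lesssim m^{-\alpha},\qquad
\sum_{i\in\Delta}w_i^2\lesssim m^{-1/6}\log m.
\end{equation}

Extend $f$ with period one. Its \emph{break points} are $0$, the discontinuities
in $(0,1)$, and their integer translates. Its wavelet coefficients are
\[
d_{j,k}=\langle f,\psi_{j,k}\rangle
=2^{-j/2}\int_{1-p}^{p}f\big(2^{-j}(t+k)\big)\psi(t)\,dt.
\]
Call $(j,k)$ \emph{singular} if $2^{-j}[k+1-p,k+p]$ contains a break point, and
\emph{regular} otherwise. There are $\cN(f)$ break points per period, so each
scale has at most $2p\sqrt m$ singular indices. In all cases
$|d_{j,k}|\lesssim2^{-j/2}$. In the regular case we may subtract from $f$ its
Taylor polynomial of degree $\lceil\alpha\rceil-1<p$ at $2^{-j}k$ without changing
the integral. This gives $|d_{j,k}|\lesssim2^{-j(\alpha+1/2)}$.

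Let $x$ retain the first $b$ coefficients of $f$ and the singular ones with
$b\le2^j<M$, and be zero elsewhere. There are $O(\log m)$ such scales, so
\[
\sum_{i\in\Delta}w_i^2\lesssim b\,m^{-2}+m^{-2/3}\sqrt m\log m
\lesssim m^{-1/6}\log m.
\]
The remainder is the $L^2$-convergent series
\[
f-\Phi x=\sum_{2^j\ge b}u_j+v,
\]
where $u_j\in V_{2^{j+1}}$ is the sum of the regular terms at scale $j$, and $v$
is the sum of all singular terms with $2^j\ge M$. The coefficient bounds and
\eqref{atom} give
\[
\nm{u_j}_{L^2}\lesssim2^{-j\alpha},\qquad
\nm{v}_{L^2}^2+\nm{v}_{L^1}\lesssim\sum_{2^j\ge M}\sqrt m\,2^{-j}
\lesssim\frac{\sqrt m}{M}.
\]
Since $b\asymp m$ and $M\asymp m^{2\alpha+1}$, it follows that
$\nm{f-\Phi x}_{L^2}\lesssim m^{-\alpha}$. By Bessel's inequality, the same bound
holds for $\nm{L(f-\Phi x)}_{\ell^2}$. Finally, $H$ is continuous on $L^2$ and
$\gamma/2<\alpha$, so Lemma \ref{l:alias}(a),(b) gives
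\[
\nm{H(f-\Phi x)}_{\ell^2}
\lesssim\sum_{2^j\ge b}(2^j/b)^{\gamma/2}\,2^{-j\alpha}+\sqrt{m/M}
\lesssim m^{-\alpha}.
\]
This proves \eqref{compare}.

\subsection{Step 3. Concluding the proof of Theorem \ref{t:main}}\label{ss:step3}

Assume \eqref{lower}, an event that does not involve $f$. Let $f$, $x$ and
$\Delta$ be as in Step 2. Let $\tilde z$ be any solution of \eqref{lasso}, and put
$h=\tilde z-x$ and $e=y-Ax$. Since $x$ vanishes off $\Delta$,
\[
\nm{\tilde z}_{\ell^1_w}\ge\nm{x}_{\ell^1_w}+\nm{h}_{\ell^1_w}
-2\sum_{i\in\Delta}w_i|h_i|,\qquad
\nm{A\tilde z-y}_{\ell^2}\ge\nm{Ah}_{\ell^2}-\nm{e}_{\ell^2}.
\]
By minimality, the two left-hand sides add up to at most
$\nm{x}_{\ell^1_w}+\nm{e}_{\ell^2}$. Combining this with \eqref{lower} and the
Cauchy--Schwarz inequality, we obtain
\[
\frac{\nm{h}_{\ell^2}}{C_0}\le\nm{Ah}_{\ell^2}+\nm{h}_{\ell^1_w}
\le2\nm{e}_{\ell^2}+2\Big(\sum_{i\in\Delta}w_i^2\Big)^{1/2}\nm{h}_{\ell^2}.
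\]
By \eqref{compare}, the last term is at most $\nm{h}_{\ell^2}/(2C_0)$ once $m_0$
is large enough in terms of $p$ and $\alpha$. Hence
$\nm{h}_{\ell^2}\le4C_0\nm{e}_{\ell^2}$, and
\[
\nm{f-\tilde f_m}_{L^2}\le\nm{f-\Phi x}_{L^2}+4C_0\nm{e}_{\ell^2}
\lesssim m^{-\alpha}.
\]
This proves Theorem \ref{t:main}.\qed

\subsection{Proof of Theorem \ref{t:ABK}}

Choose $c\ge\max\{m_0,3\}$ so that $m^{1/12}\ge(\log m)^5$ for all $m\ge c$. The
hypotheses then give $m\ge m_0$, $\cN_*\le\sqrt m$ and
$\exp(-m^{1/12})\le\varepsilon$, so Theorem \ref{t:main} applies. Both error
bounds follow because $\log m\ge1$, and the size bound follows because
$\sigma\ge2\alpha+1$.\qed

\section{Conclusions and challenges}\label{s:concl}

Fourier sampling with a weighted square-root LASSO decoder attains the optimal
rate for piecewise H\"older functions, and an elementary argument suffices to
show it. Three problems remain untouched by this argument.

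\medskip\noindent\textit{1. Unweighted decoders.} Step 3 relies on the coarse
scales being penalized much less than the fine ones. We do not know whether
\eqref{new} holds with equal weights.

\medskip\noindent\textit{2. Constants.} The exponents $1/3$ and $1/12$ were chosen
for convenience, and the resulting $m_0$ is very large. The theorem does not
predict which sampling pattern is better at practical values of $m$.

\medskip\noindent\textit{3. Higher dimensions.} When a function jumps along a
curve, the number of singular coefficients grows with the scale. The gap between
the sparsity and $m$, on which our proof depends, is then lost.

\appendix

\section{Proofs of Lemmas \ref{l:alias} and \ref{l:random}}\label{a:lemmas}

\begin{proof}[Proof of Lemma \ref{l:alias}]
We have $|n_a|\ge b|l_a|/2$ and $\rho(l_a)\le|l_a|^\gamma$. Since $\gamma<2$, we
also have $(1+|\xi|)^{-1}\le|\xi|^{-\gamma/2}$. Thus \eqref{envelope} gives, for
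every $R>0$,
\begin{equation}\label{multiplier}
\sqrt{\rho(l_a)}\,\big(|\hat\varphi(n_a/R)|+|\hat\psi(n_a/R)|\big)
\lesssim(R/b)^{\gamma/2}.
\end{equation}

(a) Each of the $b$ entries of $Hg$ has modulus at most $\sqrt T\nm{g}_{L^1}$,
and $bT=M$.

(b) By \eqref{alias} and \eqref{multiplier},
$|(Hg)_a|\lesssim(R/b)^{\gamma/2}|G(n_a)|$. The $n_a$ are distinct modulo $b$,
hence modulo $R$. Therefore $\sum_a|G(n_a)|^2\le\nm{g}_{L^2}^2$.

(c) Here $\phi_i=\psi_{j,k}$ with $b\le2^j<M$. By \eqref{atom},
\eqref{multiplier} and \eqref{gamma},
\[
|(H\phi_i)_a|\lesssim2^{-j/2}(2^j/b)^{\gamma/2}
\le b^{-1/2}T^{(\gamma-1)/2}\lesssim m^{-3/8}.
\]

(d) Let $\Pi g$ be the element of $V_b$ whose $b$-periodic sequence in
\eqref{alias} is given by $G(a)=\hat g(a)/\hat\varphi(a/b)$ for $a\in I$. By
\eqref{envelope} this is well defined, and $|G(a)|\lesssim|\hat g(a)|$. By
\eqref{alias}, $\Pi$ fixes $V_b$, $L\Pi g=Lg$ and
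$\nm{\Pi g}_{L^2}\lesssim\nm{Lg}_{\ell^2}$. Since $G(n_a)=G(a)$, the last claim
follows from \eqref{multiplier} with $R=b$.

(e) Every integer in $(-M/2,M/2]$ either lies in $I$, where $\hat g$ vanishes, or
equals $a+bl$ with $a\in I$ and $1\le|l|\le T$. Using \eqref{alias} with $R=M$
and \eqref{envelope}, we get
\[
\bbE\nm{Hg}_{\ell^2}^2=\frac1Z\sum_{a\in I}\sum_{1\le|l|\le T}|\hat g(a+bl)|^2
\ge\frac1Z\sum_{-M/2<n\le M/2}|\hat g(n)|^2\gtrsim\nm{g}_{L^2}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:random}]
By homogeneity, take $B=1$ and consider only $z$ with
$\nm{\operatorname{Re}z}_{\ell^1}+\nm{\operatorname{Im}z}_{\ell^1}=1$. Such a $z$
satisfies $2^{-1/2}\le\nm{z}_{\ell^1}\le1$. It is a convex combination of the
coordinate vectors multiplied by $\pm1$ or $\pm\I$, which we call \emph{atoms}.
For $1\le j\le J=\lceil\log_2b\rceil$, put
\[
t_j=2^{-j},\qquad k_j=\lceil4t_j^{-2}\log(8N)\rceil,\qquad
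s_j=k_j\log(4N)+j+\tau.
\]
Let $\cZ_j$ be the set of averages of $k_j$ atoms, with repetition allowed, so
that $|\cZ_j|\le(4N)^{k_j}$. For $v\in\bbC^b$, let $\nu(v,t)$ be the number of
entries of $v$ with modulus greater than $t$.

\smallskip\noindent\emph{Approximation.}
Draw $k_j$ independent atoms, each with mean $z$, and let $\zeta$ be their
average. For each possible row $r$ of $X$, \eqref{hoeffding} gives
$\bbP(|r(z-\zeta)|>t_j)\le1/(2N)$. There are at most $N$ possible rows, so some
$\zeta_j\in\cZ_j$ satisfies $|r(z-\zeta_j)|\le t_j$ for all of them. Consequently,
for every value of $X$,
\begin{equation}\label{sandwich}
\nu(Xz,3t_j)\le\nu(X\zeta_j,2t_j)\le\nu(Xz,t_j).
\end{equation}

\smallskip\noindent\emph{Counting.}
For fixed $\zeta\in\cZ_j$, the count $Y=\nu(X\zeta,2t_j)$ is a sum of independent
indicators. If these have means $\pi_a$, then
$\bbE\,\E^{-Y}=\prod_a\big(1-(1-\E^{-1})\pi_a\big)\le\E^{-\bbE Y/2}$. Markov's
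inequality gives $\bbP(\bbE Y>2Y+2s_j)\le\E^{-s_j}$. Outside an event of
probability at most
\[
\sum_j|\cZ_j|\,\E^{-s_j}\le\sum_{j\ge1}\E^{-j-\tau}\le\E^{-\tau},
\]
we thus have $\bbE Y\le2Y+2s_j$ for all $j$ and all $\zeta\in\cZ_j$. By
\eqref{sandwich}, this implies, for all $z$ and $j$,
\begin{equation}\label{counts}
\bbE\,\nu(Xz,3t_j)\le2\,\nu(Xz,t_j)+2s_j.
\end{equation}

\smallskip\noindent\emph{Summation.}
For $0\le\theta\le1$, with sums over $1\le j\le J$,
\[
\theta^2\le9t_J^2+36\sum_{j:\,3t_j<\theta}t_j^2,\qquad
\sum_{j:\,t_j<\theta}t_j^2\le\frac43\theta^2.
\]
For the first bound, note that if $\theta>3t_J$, then the least $j$ with
$3t_j<\theta$ satisfies $\theta\le6t_j$. The second is a geometric series. Apply
both to the moduli of the entries of $Xz$, which are at most $1$. With
$bt_J^2\le1$ and \eqref{counts}, this gives
\begin{align*}
\bbE\nm{Xz}_{\ell^2}^2
&\le9+36\sum_jt_j^2\,\bbE\,\nu(Xz,3t_j)\\
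&\le9+72\sum_jt_j^2\big(\nu(Xz,t_j)+s_j\big)
\le96\,\nm{Xz}_{\ell^2}^2+9+72\sum_jt_j^2s_j.
\end{align*}
Finally, $\sum_jt_j^2s_j\le J\,(4\log(8N)+1)\log(4N)+1+\tau$. Since
$J\le\lceil\log_2N\rceil$ and $\nm{z}_{\ell^1}^2\ge1/2$, the lemma follows.
\end{proof}

\end{document}
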